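\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\slk}{\mathfrak{sl}_k}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vac}{|0\rangle}

\title{Spin Jack polynomials and coset vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
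Jack polynomials with prescribed symmetry at the parameter $-(k+1)/(r-1)$ define quantum Hall wave functions for particles with $N$ internal states. Estienne and Bernevig conjectured that they are correlation functions of a conformal field theory of $W$ type. We prove this for all $N$ and all $k,r\ge2$ with $k+1$ and $r-1$ coprime, and we determine the theory. It is an extension of the tensor product of a Heisenberg algebra with a diagonal coset of $\hat{\mathfrak{sl}}_k$ at an admissible level. As a consequence, the character of this vertex algebra counts the configurations allowed by a generalized Pauli principle.
\end{abstract}

\section{Introduction}

Feigin-Jimbo-Miwa-Mukhin \cite{FJMM} found that certain Jack polynomials, labeled by admissible partitions, are regular at $\alpha=-(k+1)/(r-1)$ and span an ideal of the ring of symmetric polynomials. They expected this ideal to be the space of correlation functions of an abelian current attached to the minimal model $W_k(k+1,k+r)$. Bernevig-Haldane \cite{BH} recognized the same polynomials as trial wave functions for the fractional quantum Hall effect. The relation with the minimal model was derived from null vector equations by Estienne-Santachiara \cite{ES} and Estienne-Bernevig-Santachiara \cite{EBS}.

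Estienne-Bernevig \cite{EB} extended this family to particles with $N$ internal states, using the nonsymmetric theory of Kasatani \cite{Ka}. Their wave functions are eigenfunctions of the spin Calogero-Sutherland model, and we call them spin Jack polynomials. For $N=r=2$ they include the non-abelian spin-singlet states of Ardonne-Schoutens \cite{AS}. In \cite[Section~4]{EB} it is conjectured that spin Jack polynomials are correlation functions of electron operators in a conformal field theory of $W$ type. The evidence given there is a central charge and quasi-hole dimensions extracted from the wave functions. To our knowledge no proof has been given for $N\ge2$ and $r\ge3$.

To identify the theory one has to show two things. Its correlation functions must be exactly the linear combinations of admissible spin Jack polynomials. It must also contain no states beyond those which the electrons create, since the first property is inherited by every larger theory. Our main result establishes both.

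Fix integers $k\ge2$, $r\ge2$, $N\ge1$ with $k+1$ and $r-1$ coprime, and put
\[
c=\frac{r-1}{k+1},\qquad \ell=\frac1c-k,\qquad R=N(r-1)+1 .
\]
In Section~\ref{sec:coset} we construct a $\Z^N$-graded vertex algebra $\cV$ with commuting fields $e_1(z),\dots,e_N(z)$ of weight $r/2$ and extremal vectors $\Omega_b$ $(b\ge0)$. The degree zero part of $\cV$ is the tensor product of a Heisenberg vertex algebra of rank $N$ and the coset
\begin{equation}\label{eq:K}
K=\Com\bigl(\hat{\mathfrak{sl}}_k,\ L_\ell(\slk)\otimes L_1(\slk)^{\otimes N}\bigr).
\end{equation}
The fields $e_\sigma(z)$ have the parafermionic form postulated in \cite{EB}; see Proposition~\ref{prop:structure}.

\begin{thm}[Theorem~\ref{thm:main}]
\begin{enumerate}
\item[(i)] For each $n$, the correlation functions
\[
\bigl\langle\varphi,\ e_{\sigma_1}(z_1)\cdots e_{\sigma_n}(z_n)\vac\bigr\rangle,\qquad \varphi\in\cV^*,
\]
form the space with basis the admissible spin Jack polynomials in $n$ variables.
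\item[(ii)] The vertex algebra $\cV$ is spanned by the monomials in the modes of $e_1(z),\dots,e_N(z)$ applied to the vectors $\Omega_b$.
\end{enumerate}
\end{thm}

\begin{cor}[Corollary~\ref{cor:char}]
The character of $\cV$ is
\[
\lim_{b\to\infty}\ \frac{q^{kNRb^2/2}}{(x_1\cdots x_N)^{kb}}\sum_{n\ge0}\ \sum_{(\lambda,\sigma)}q^{|\lambda|+n(r/2-bR)}\,x_{\sigma_1}\cdots x_{\sigma_n},
\]
where $(\lambda,\sigma)$ runs over the admissible dressed partitions of length $n$.
\end{cor}

The proof realizes one simple module over the rational Cherednik algebra in two ways. One realization is the span of the admissible nonsymmetric Jack polynomials. The other is a space of coinvariants of $\hat{\mathfrak{gl}}_k$. The action on coinvariants is due to Arakawa-Suzuki-Tsuchiya \cite{AST}, and Suzuki \cite{Su} obtained irreducible modules from it at positive integral levels. Our level $\ell$ is not a positive integer when $r\ge3$, and the main step is to prove irreducibility in this case (Theorem~\ref{thm:irr}).

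Writing the electron as a color singlet made of two partons is a familiar idea in physics \cite{We}. Exhausting a module by translates of a principal subspace goes back to Feigin-Stoyanovsky \cite{FS}. For $r=2$ our monomial bases are of the kind constructed by Primc \cite{Pr} for $\hat{\mathfrak{sl}}_{N+1}$. We do not treat the quasi-hole fields discussed in \cite{EB}.

Section~\ref{sec:Jack} collects the facts we need on the Cherednik algebra and on spin Jack polynomials. In Section~\ref{sec:coset} we define $\cV$ and the electron fields. Section~\ref{sec:coinv} is devoted to the coinvariants. In Section~\ref{sec:main} we compare the two sides and derive the character formula.

\section{Spin Jack polynomials}\label{sec:Jack}

\subsection{Rational Cherednik algebra}

Let $\mathcal H_n$ be the algebra generated by $\Sn$, commuting elements $z_1,\dots,z_n$ and commuting elements $y_1,\dots,y_n$. The group $\Sn$ permutes both families, and
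\begin{equation}\label{eq:rel}
[y_i,z_j]=c\,s_{ij}\quad(i\ne j),\qquad [y_i,z_i]=1-c\sum_{j\ne i}s_{ij}.
\end{equation}
It acts on $\C[z]=\C[z_1,\dots,z_n]$. Here $s_{ij}$ acts by the exchange $K_{ij}$ of $z_i$ and $z_j$, and $y_i$ acts by the Dunkl operator
\[
D_i=\partial_i-c\sum_{j\ne i}\partial_{ij},\qquad \partial_{ij}=\frac{1-K_{ij}}{z_i-z_j}.
\]

We use the basic theory of category $\mathcal O$ from \cite{GGOR}. For a partition $\lambda$ of $n$ with Specht module $S^\lambda$, the standard module $\Delta(\lambda)=\C[z]\otimes S^\lambda$ has finite length and a unique simple quotient. This quotient carries a nondegenerate symmetric bilinear form for which $y_i$ is adjoint to $z_i$ and the $s_{ij}$ are self-adjoint. The $\C[z]$-torsion of an $\mathcal H_n$-module is a submodule, so a simple module is either torsion or torsion free.

Submodules of $\C[z]$ are ideals, so any two nonzero ones intersect nontrivially. Hence $\C[z]$ has a unique simple submodule $I_n$, and $\C[z]/I_n$ is torsion.

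\begin{lem}\label{lem:support}
If $\lambda_1\le k$, then all composition factors of $\Delta(\lambda)$ are torsion free.
\end{lem}

\begin{proof}
Suppose that a composition factor $L$ is torsion. Let $W'\ne1$ be the stabilizer of a generic point of a component of its support. We use the restriction functor to $W'$ of Bezrukavnikov-Etingof \cite[Section~3]{BE}. It is exact and sends $L$ to a nonzero finite-dimensional module. In the Grothendieck group it sends $\Delta(\lambda)$ to the sum of the standard modules $\Delta(\mu)$, where $\mu$ runs over the constituents of $S^\lambda|_{W'}$.

The classification of finite-dimensional modules \cite{BEG} shows that $W'$ is a product of copies of $\mathfrak S_{k+1}$. Since $c>0$, it also shows that the only finite-dimensional simple module is $L(\mathrm{triv})$. So $L(\mathrm{triv})$ is a composition factor of one of the $\Delta(\mu)$. The lowest eigenvalue of the Euler element on $\Delta(\mu)$ is a constant minus $c$ times the scalar by which the sum of the reflections acts on $\mu$. It is strictly smallest for $\mu=\mathrm{triv}$, and therefore $\mu=\mathrm{triv}$. But $S^\lambda$ has no $\mathfrak S_{k+1}$-invariants when $\lambda_1\le k$.
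\end{proof}

\subsection{Admissible compositions}

We follow the conventions of \cite{BF} for nonsymmetric Jack polynomials, with $\alpha=-1/c$. The Cherednik operators are
\[
\xi_i=\alpha z_iy_i+1-n+\sum_{j>i}s_{ij}.
\]
For $\eta\in\Z_{\ge0}^n$, define the rank of the position $i$ by
\[
\rho_i=\#\{j\mid\eta_j>\eta_i\}+\#\{j\le i\mid\eta_j=\eta_i\},
\]
and put $\bar\eta_i=\alpha\eta_i-\rho_i+1$. Let $\eta^+$ be the decreasing rearrangement of $\eta$. We write $\zeta\prec\eta$ if $\zeta^+<\eta^+$, or if $\zeta^+=\eta^+$ and $\zeta<\eta$, where $<$ is the dominance order.

For generic $\alpha$ there is a unique polynomial $E_\eta\in z^\eta+\sum_{\zeta\prec\eta}\C z^\zeta$ with $\xi_iE_\eta=\bar\eta_iE_\eta$ for all $i$. Write $s_i=s_{i,i+1}$. If $v$ is a joint eigenvector with eigenvalues $\bar\eta$ and $\delta=\bar\eta_i-\bar\eta_{i+1}\ne0$, then $(s_i-\delta^{-1})v$ is zero or a joint eigenvector with eigenvalues $s_i\bar\eta$. Moreover
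\begin{equation}\label{eq:intertwiner}
E_{s_i\eta}=(s_i-\delta^{-1})E_\eta\qquad\text{if }\eta_i<\eta_{i+1}.
\end{equation}

We call $\eta$ admissible if, whenever $\rho_j=\rho_i+k$, we have $\eta_i-\eta_j\ge r-1$, with equality only if $i<j$.

\begin{thm}[Kasatani \cite{Ka}; see {\cite[Section~2]{BGS}} for the Jack case]\label{thm:Kasatani}
For admissible $\eta$, the polynomial $E_\eta$ has no pole at $\alpha=-(k+1)/(r-1)$. At this value the admissible $E_\eta$ form a basis of $I_n$, and their vectors of eigenvalues $\bar\eta$ are pairwise distinct.
\end{thm}

\subsection{Spin Jack polynomials}

Let $U=\C^N$ with basis $u_1,\dots,u_N$, and write $u_\sigma=u_{\sigma_1}\otimes\cdots\otimes u_{\sigma_n}$. Put
\[
\cJ_n=(I_n\otimes U^{\otimes n})^{\Sn}.
\]
A dressed partition of length $n$ is a pair $(\lambda,\sigma)$ with $\lambda_1\ge\dots\ge\lambda_n\ge0$ and $\sigma_a\in\{1,\dots,N\}$, such that $\sigma_a\le\sigma_{a+1}$ whenever $\lambda_a=\lambda_{a+1}$. Following \cite[Section~3.1]{EB}, we call it admissible if
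\[
\lambda_a-\lambda_{a+k}\ge r-1,\quad\text{with equality only if }\sigma_a<\sigma_{a+k}.
\]

Let $\eta$ be the composition which lists in increasing order the parts with $\sigma_a=1$, then those with $\sigma_a=2$, and so on. Let $\tilde\sigma$ be the increasing rearrangement of $\sigma$. Then $\eta$ is admissible if and only if $(\lambda,\sigma)$ is. In this case we define the spin Jack polynomial
\[
J_{\lambda,\sigma}=\sum_{w\in\Sn}w(E_\eta\otimes u_{\tilde\sigma}).
\]

\begin{prop}\label{prop:basis}
The admissible $J_{\lambda,\sigma}$ form a basis of $\cJ_n$. The matrix of the coefficients of the admissible monomials $z^{\lambda'}u_{\sigma'}$ in this basis is triangular with nonzero diagonal.
\end{prop}

\begin{proof}
Fix $\tilde\sigma$. It cuts $\{1,\dots,n\}$ into blocks. Let $\Sym$ be the sum over the corresponding Young subgroup. Taking the coefficient of $u_{\tilde\sigma}$ identifies the corresponding weight space of $\cJ_n$ with $\Sym I_n$. This space is spanned by the $\Sym E_\eta$ with $\eta$ admissible. We show that it suffices to take those $\eta$ which increase in each block.

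Suppose that $i$ and $i+1$ lie in one block and $\eta_i>\eta_{i+1}$. If $s_i\eta$ is admissible, then $\bar\eta_i\ne\bar\eta_{i+1}$ by Theorem~\ref{thm:Kasatani}. So $\Sym E_\eta$ is a multiple of $\Sym E_{s_i\eta}$ by (\ref{eq:intertwiner}).

If $s_i\eta$ is not admissible, then $\rho_{i+1}=\rho_i+k$ and $\eta_i-\eta_{i+1}=r-1$. Hence $\bar\eta_i-\bar\eta_{i+1}=-1$, and $g=(1+s_i)E_\eta$ lies in the joint eigenspace for $s_i\bar\eta\ne\bar\eta$. The $\xi_j$ are self-adjoint for the form on $I_n$, so $(g,g)=2(E_\eta,g)=0$. The joint eigenspaces of $I_n$ are one-dimensional and mutually orthogonal, so none of them is isotropic. Thus $g=0$ and $\Sym E_\eta=0$. The spanning statement follows by induction on $\prec$.

A composition which increases in each block is the smallest element of its orbit under the Young subgroup. The triangularity of $E_\eta$ therefore gives the second assertion, and with it the linear independence.
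\end{proof}

\section{Coset vertex algebra}\label{sec:coset}

Throughout, $M^*$ denotes the graded dual of a graded space $M$.

\subsection{A simple current extension}

Since $\ell+k=(k+1)/(r-1)$, the level $\ell$ is admissible for $\slk$. Let $L_\ell(\slk)$ be the simple affine vertex algebra. Let $\omega_j$ $(j\in\Z/k\Z)$ be the fundamental weights, with $\omega_0=0$.

\begin{thm}[Arakawa \cite{Ar}, Creutzig-Huang-Yang \cite{CHY}, Creutzig \cite{Cr}]\label{thm:fusion}
The simple ordinary $L_\ell(\slk)$-modules are the $L_\ell(\omega_j)$. They generate a semisimple vertex tensor category with fusion rules $L_\ell(\omega_i)\boxtimes L_\ell(\omega_j)\cong L_\ell(\omega_{i+j})$.
\end{thm}

Let $J(z)$ be a Heisenberg field with $[J_m,J_p]=m\delta_{m+p,0}\,k/(r-1)$. Let $\pi_m$ be its Fock module with $J_0=m$. Put
\[
\cA_m=L_\ell(\omega_m)\otimes\pi_m,\qquad \cA=\bigoplus_{m\in\Z}\cA_m .
\]
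For $m=ak+j$ with $0\le j<k$, the lowest conformal weight of $\cA_m$ is
\begin{equation}\label{eq:weight}
\frac{(r-1)\bigl(j(k-j)+m^2\bigr)}{2k}=\frac{(r-1)(a^2k+2aj+j)}{2}.
\end{equation}
So $\cA_1$ is a simple current of infinite order, and the twist of its $m$-th power $\cA_m$ is $(-1)^{(r-1)m}$. Under these conditions the extension theorem \cite[Section~3]{CKL} makes $\cA$ a vertex algebra or a vertex superalgebra. Its products are nonzero intertwining operators $\cA_m\times\cA_{m'}\to\cA_{m+m'}$. For $r=2$ it is the algebra of $k$ complex free fermions.

Let $\g=\mathfrak{gl}_k$, with matrix units $E^{ab}$ and vector representation $V=\bigoplus_a\C v_a$. We assign the field $J(z)$ to the identity matrix. This gives an action of $\hat\g$ on $\cA$ with
\[
[X_m,Y_p]=[X,Y]_{m+p}+m\delta_{m+p,0}B(X,Y),\qquad B(X,Y)=\ell\tr XY+\frac{r-2}{r-1}\tr X\tr Y .
\]
Each $\cA_m$ is a simple $\hat\g$-module. The top space of $\cA_1$ is $V$, of weight $(r-1)/2$. Let $\chi_a(z)$ be the field of $v_a$. It satisfies
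\begin{equation}\label{eq:primary}
[E^{ab}_m,\chi_d(z)]=\delta_{bd}\,z^m\chi_a(z).
\end{equation}

\begin{lem}\label{lem:chi}
\begin{enumerate}
\item[(i)] $\chi_a(z)\chi_b(w)=-\chi_b(w)\chi_a(z)$.
\item[(ii)] $\partial\chi_a(z)=c\bigl(\sum_b:\!E^{ab}(z)\chi_b(z)\!:+:\!J(z)\chi_a(z)\!:\bigr)$.
\item[(iii)] No nonzero vector of $\cA_m$ is killed by all the $\chi_a(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{eq:weight}) the top space of $\cA_2$ is $\Lambda^2V$, of weight $r-1$. So the product $\chi_a(z)\chi_b(w)$ has no singular terms. Its leading term is a $\g$-map $V\otimes V\to\Lambda^2V$. This map is nonzero, because an intertwining operator among these simple modules is determined by its component on the top spaces. It is antisymmetric, so skew-symmetry forces $\cA_1$ to be odd. This proves (i).

The Casimir tensor of $\slk$ is $\sum E^{ab}\otimes E^{ba}-\frac1k1\otimes1$. The Sugawara construction therefore gives
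\[
L_{-1}v_a=c\sum_bE^{ab}_{-1}v_b+\frac{r-1-c}{k}J_{-1}v_a .
\]
Since $r-1-c=ck$, we obtain (ii).

The vectors in (iii) form a $\hat\g$-submodule by (\ref{eq:primary}). It is proper because the intertwining operator $\cA_1\times\cA_m\to\cA_{m+1}$ is nonzero. Hence it is zero.
\end{proof}

\subsection{Electron fields}

Let $\cF$ be the vertex superalgebra of $kN$ complex free fermions $\theta^a_\sigma(z),\bar\theta_{a,\sigma}(z)$ of weight $1/2$, where $1\le a\le k$ and $1\le\sigma\le N$. The fermion bilinears give an action of $\hat\g$ under which $(\theta^a_\sigma)_a$ transforms as $V^*$ for each $\sigma$. Let $H_\sigma(z)$ be the current whose zero mode counts the $\theta^a_\sigma$ for the given $\sigma$. It has level $k$, and the identity matrix acts by $-\sum_\sigma H_\sigma(z)$.

Write $\theta^a_\sigma(z)=\sum_j\theta^a_{\sigma,j}z^j$. Let $\cF^+=\bigoplus_{n\ge0}\cF^+_n$ be the exterior algebra generated from the vacuum by the $\theta^a_{\sigma,j}$ with $j\ge0$.

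\begin{dfn}
Let $\cV=(\cA\otimes\cF)^{\g[t]}$ be the commutant of the diagonal action of $\hat\g$. It is graded by the operators $H_{\sigma,0}$. The electron fields are
\[
e_\sigma(z)=\sum_{j\in\Z}e_{\sigma,j}z^j=\sum_{a=1}^k\chi_a(z)\theta^a_\sigma(z).
\]
The principal subspace is $W=\bigoplus_{n\ge0}W_n=\C[e_{\sigma,j}]\vac$, where $n$ is the degree of a monomial.
\end{dfn}

The vectors $\sum_av_a\otimes\theta^a_{\sigma,0}\vac$ are $\g[t]$-invariant. So the $e_\sigma(z)$ are fields of $\cV$ of weight $r/2$. Their modes commute by Lemma~\ref{lem:chi}~(i).

\begin{prop}\label{prop:structure}
The degree zero part of $\cV$ is the tensor product of the coset $K$ in (\ref{eq:K}) and a Heisenberg vertex algebra of rank $N$. The central charge of $K$ is
\[
N(k-1)\Bigl(1-\frac{k(r-1)^2}{k+R}\Bigr).
\]
Each $e_\sigma(z)$ is the product of a parafermionic field of weight $r(k-1)/2k$ and a Heisenberg vertex operator. These vertex operators contribute the factor $\prod_{i<j}(z_i-z_j)^{(r-1+\delta_{\sigma_i\sigma_j})/k}$ to a correlation function.
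\end{prop}

\begin{proof}
The part of $\cA\otimes\cF$ on which $J_0$ and all the $H_{\sigma,0}$ vanish is the tensor product of $L_\ell(\slk)\otimes L_1(\slk)^{\otimes N}$ with the Heisenberg algebra of $J,H_1,\dots,H_N$. The center of $\g$ acts by $J-\sum_\sigma H_\sigma$, which has nonzero level. This gives the first assertion. The central charge of $K$ is
\[
\frac{(k^2-1)\ell}{\ell+k}+N(k-1)-\frac{(k^2-1)(\ell+N)}{\ell+N+k},
\]
which simplifies to the stated value.

The vector $e_{\sigma,0}\vac$ is Heisenberg primary with momentum $\bigl((r-1)J+H_\sigma\bigr)/k$. These momenta are orthogonal to $J-\sum_\tau H_\tau$, and their Gram matrix is $(r-1+\delta_{\sigma\tau})/k$. The last two assertions follow.
\end{proof}

\begin{rem}
The weights and exponents in Proposition~\ref{prop:structure} are those assumed in \cite[Section~4.1]{EB}. For $N=1$, the coset $K$ is the minimal model $W_k(k+1,k+r)$ by \cite{ACL}.
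\end{rem}

\subsection{Shift operator}

\begin{lem}\label{lem:shift}
There is a linear automorphism $S$ of $\cA\otimes\cF$ with the following properties.
\begin{enumerate}
\item[(i)] $S$ commutes with the diagonal action of $\hat\g$.
\item[(ii)] $e_\sigma(z)S=\pm z^{-R}Se_\sigma(z)$.
\item[(iii)] $\cA\otimes\cF$ is the increasing union of the subspaces $S^b(\cA\otimes\cF^+)$, $b\ge0$.
\item[(iv)] $\Omega_b=S^b\vac$ has weight $kNRb^2/2$, and $H_{\sigma,0}\Omega_b=-kb\,\Omega_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_\cA\colon\cA_m\to\cA_{m-k}$ be the identity on $L_\ell(\omega_m)$ tensored with an isomorphism $\pi_m\to\pi_{m-k}$ which commutes with the $J_p$ for $p\ne0$. On $\cA_m$, the field $\chi_a(z)$ is a product of an intertwining operator for $L_\ell(\slk)$ and a Heisenberg vertex operator. The first factor depends, up to a scalar, only on $m$ modulo $k$. The second depends on $m$ only through $z^{(r-1)m/k}$. After rescaling $S_\cA$ on each $\cA_m$, we therefore have $\chi_a(z)S_\cA=z^{1-r}S_\cA\chi_a(z)$.

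Let $S_\cF$ be the usual translation of the Dirac sea. It satisfies $\theta(z)S_\cF=z^{-1}S_\cF\theta(z)$ and $\bar\theta(z)S_\cF=zS_\cF\bar\theta(z)$ for all the fermions. It lowers each $H_{\sigma,0}$ by $k$ and commutes with the nonzero modes of the currents and with $\slk$. The space $\cF$ is the increasing union of the $S_\cF^b\cF^+$.

Put $S=S_\cA^N\otimes S_\cF$. It preserves $J_0-\sum_\sigma H_{\sigma,0}$, so (i)--(iii) follow. The weight of $\Omega_b$ is $(r-1)kN^2b^2/2+kNb^2/2$ by (\ref{eq:weight}), which gives (iv).
\end{proof}

\section{Coinvariants}\label{sec:coinv}

\subsection{Action of the Cherednik algebra}

Fix $n\ge1$, and put $\tilde C_n=\cA_n^*\otimes V^{\otimes n}[z]$. For $X\in\g$ we use the following notation:
\begin{itemize}
\item $\overline X_m$ is the operator $\varphi\mapsto\varphi\circ X_m$ on $\cA_n^*$;
\item $X^{(i)}$ is the action of $X$ on the $i$-th factor $V$;
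\item $X(m)=\sum_iz_i^mX^{(i)}$ for $m\ge0$.
\end{itemize}
The space of coinvariants is
\[
C_n=\tilde C_n\Big/\sum_{X\in\g,\ m\ge0}\bigl(\overline X_m-X(m)\bigr)\tilde C_n .
\]
Let $P_{ij}$ exchange the $i$-th and $j$-th factors $V$. We let $s_{ij}$ act by $-P_{ij}K_{ij}$, which makes $C_n$ a module over $\C[z]\rtimes\Sn$.

Write the invariant tensor $\sum_{a,b}E^{ab}\otimes E^{ba}+1\otimes1$ as $\Theta'\otimes\Theta''$, with summation understood. Define
\[
y_i=\partial_i+c\sum_{j\ne i}P_{ij}\partial_{ij}+c\,\Theta_i,\qquad \Theta_i=\sum_{p\ge0}z_i^p\,\overline{\Theta'}_{-p-1}\,\Theta''^{(i)} .
\]
The last sum is finite on each vector. These are the operators of \cite{AST,Su}, adapted to our Heisenberg level.

\begin{lem}\label{lem:action}
The operators $y_i$ descend to $C_n$ and make it an $\mathcal H_n$-module. It is a quotient of a standard module $\Delta(\lambda)$ with $\lambda_1\le k$.
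\end{lem}

\begin{proof}
Let $m\ge0$ and $h_{ij}=(z_i^m-z_j^m)/(z_i-z_j)$. We have
\begin{equation}\label{eq:comm}
[\partial_i,X(m)]=mz_i^{m-1}X^{(i)},\qquad [P_{ij}\partial_{ij},X(m)]=h_{ij}[P_{ij},X^{(i)}].
\end{equation}
The invariance of $\Theta'\otimes\Theta''$ gives
\[
[\Theta_i,\overline X_m-X(m)]=\sum_{p=0}^{m-1}\overline{\Theta'}_{m-1-p}\,z_i^p\,[\Theta'',X]^{(i)}+mz_i^{m-1}B(X,\Theta')\Theta''^{(i)} .
\]
Modulo the relations of $C_n$, we may replace $\overline{\Theta'}_{m-1-p}$ by $\Theta'(m-1-p)$. The first sum then becomes
\[
\sum_{j\ne i}h_{ij}[P_{ij},X^{(i)}]+mz_i^{m-1}\bigl(\Theta'[\Theta'',X]\bigr)^{(i)} .
\]
Now $\Theta'[\Theta'',X]=kX-\tr X$ and $B(X,\Theta')\Theta''=\ell X+\tr X$. Since $c(k+\ell)=1$, comparison with (\ref{eq:comm}) shows that $[y_i,\overline X_m-X(m)]$ maps $\tilde C_n$ into the relations. Hence $y_i$ descends. It satisfies (\ref{eq:rel}) by a direct calculation.

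Since $\cA_n$ is simple, $\cA_n^*$ is generated from its top space by the $\overline X_m$ with $m>0$. So $C_n$ is generated over $\C[z]$ by the image of $(\text{top space})\otimes V^{\otimes n}$, which the $y_i$ annihilate. Write $n=ak+j$ with $0\le j<k$. The top space of $\cA_n$ has highest weight $((a+1)^j,a^{k-j})$. By Schur-Weyl duality and the sign in $s_{ij}$, this image is a quotient of $S^\lambda$ for the transposed partition $\lambda=(k^a,j)$.

We obtain a surjection $\Delta(\lambda)\to C_n$ of $\C[z]\rtimes\Sn$-modules. It intertwines the $y_i$, by (\ref{eq:rel}) and induction on the degree. In particular the $y_i$ commute on $C_n$.
\end{proof}

For $\varphi\in\cA_n^*$ and $a=(a_1,\dots,a_n)$ put
\[
F^a_\varphi=\bigl\langle\varphi,\ \chi_{a_1}(z_1)\cdots\chi_{a_n}(z_n)\vac\bigr\rangle .
\]
This is a polynomial by Lemma~\ref{lem:chi}~(i). Define a $\C[z]$-linear map $\Pi\colon\tilde C_n\to\C[z]$ by $\Pi(\varphi\otimes v_{a_1}\otimes\dots\otimes v_{a_n})=F^a_\varphi$.

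\begin{lem}\label{lem:hom}
The map $\Pi$ induces a nonzero homomorphism $C_n\to\C[z]$ of $\mathcal H_n$-modules.
\end{lem}

\begin{proof}
It kills the relations by (\ref{eq:primary}), and it is nonzero by Lemma~\ref{lem:chi}~(iii). Lemma~\ref{lem:chi}~(i) gives $K_{ij}F^a_\varphi=-F^{s_{ij}a}_\varphi$, so $\Pi$ is $\Sn$-equivariant.

Put $x=\varphi\otimes v_{a_1}\otimes\dots\otimes v_{a_n}$. Insert Lemma~\ref{lem:chi}~(ii) at the $i$-th place of $F^a_\varphi$. Move the creation parts of the currents to the left and the annihilation parts to the right. We get the Knizhnik-Zamolodchikov equation
\[
\partial_iF^a_\varphi=c\sum_{j\ne i}\frac{F^{s_{ij}a}_\varphi+F^a_\varphi}{z_i-z_j}+c\,\Pi(\Theta_ix),
\]
that is, $D_i\Pi(x)=\Pi(y_ix)$. The relations (\ref{eq:rel}) extend this identity to all of $C_n$.
\end{proof}

\subsection{Fibers on the diagonals}

Let $\mathcal U\subset\C^n$ be the set of points at which at most one pair of coordinates coincide.

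\begin{lem}\label{lem:fiber}
Let $p\in\mathcal U$ with $p_i=p_j$. Then $s_{ij}$ acts trivially on the fiber of $C_n$ at $p$.
\end{lem}

\begin{proof}
The fiber is the space of $\g[t]$-coinvariants of $\cA_n^*\otimes(V\otimes V)\otimes V^{\otimes(n-2)}$, where the last $n-1$ factors are evaluation modules at distinct points. Since $s_{ij}$ acts by $-P_{ij}$, we must show that every invariant functional $\beta$ on $\cA_n^*\otimes S^2V\otimes V^{\otimes(n-2)}$ is zero.

We use only the invariance under $\slk[t]$. Replace each evaluation module by the Weyl module of level $\ell$ induced from it. Then $\beta$ extends uniquely to a conformal block on $\mathbb P^1$ for the universal affine vertex algebra of level $\ell$, with $\cA_n^*$ placed at infinity. If a further vector of this vertex algebra is inserted at a variable point, the resulting series at the marked points are the expansions of a single rational section \cite[Chapters~9 and 10]{FBZ}.

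Take this vector in the maximal ideal $\mathcal N$. The expansion at infinity vanishes, because $\cA_n^*$ is an $L_\ell(\slk)$-module. So the expansion at $p_i$ vanishes as well. Thus $\beta$ factors through the quotient of the Weyl module of $S^2V$ by the action of $\mathcal N$. If this quotient were nonzero, then $L_\ell(2\omega_1)$ would be an $L_\ell(\slk)$-module, contrary to Theorem~\ref{thm:fusion}.
\end{proof}

\subsection{Irreducibility}

\begin{thm}\label{thm:irr}
The map $\Pi$ is an isomorphism from $C_n$ onto $I_n$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:support} and \ref{lem:action}, the module $C_n$ is torsion free and has no nonzero torsion quotient. We regard it as a coherent sheaf on $\C^n$. Let $\rho$ be its rank.

The involution $s_{ij}$ acts linearly on the sheaf $C_n/(z_i-z_j)C_n$. Its $(-1)$-eigensheaf vanishes on $\mathcal U$, by Lemma~\ref{lem:fiber} and Nakayama's lemma. So for $x\in C_n$ the expression
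\[
\nabla_ix=y_ix+c\sum_{j\ne i}\frac{(1-s_{ij})x}{z_i-z_j}
\]
is a section of $C_n$ over $\mathcal U$. Off the diagonals this is the usual flat $\Sn$-equivariant connection attached to an $\mathcal H_n$-module \cite{GGOR}. Therefore $C_n|_{\mathcal U}$ is a vector bundle with a flat connection.

The complement of $\mathcal U$ has codimension at least two. So $\mathcal U$ is simply connected, and holomorphic functions on it extend to $\C^n$. The horizontal sections of the dual bundle thus form a $\rho$-dimensional space of $\C[z]$-linear maps
\[
\gamma\colon C_n\to\mathcal O^{\mathrm{an}}(\C^n),\qquad \gamma\nabla_i=\partial_i\gamma .
\]
Such a map is determined by its value on a single fiber. Choosing a fiber as in Lemma~\ref{lem:fiber}, we see that $K_{ij}\gamma s_{ij}=\gamma$. Hence $\gamma$ is $\Sn$-equivariant, and $\gamma y_i=D_i\gamma$.

Let $x$ lie in the image of $S^\lambda\subset\Delta(\lambda)$. Then $\gamma(x)$ is killed by
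\[
\sum_iz_iD_i=\sum_iz_i\partial_i-c\sum_{i<j}(1-K_{ij}),
\]
and the last sum acts on it by a scalar. So $\gamma(x)$ is a homogeneous entire function, that is, a polynomial. These $x$ generate $C_n$, so $\gamma$ takes values in $\C[z]$. It even takes values in $I_n$, since $\C[z]/I_n$ is torsion.

A basis of the maps $\gamma$ gives a homomorphism $C_n\to I_n^{\oplus\rho}$. It is injective because $C_n$ is torsion free. Hence $C_n$ is semisimple. It is nonzero by Lemma~\ref{lem:hom} and is a quotient of a standard module, so it is simple. The nonzero homomorphism $\Pi$ therefore maps it isomorphically onto the unique simple submodule of $\C[z]$.
\end{proof}

\section{Identification of the two sides}\label{sec:main}

\subsection{Isomorphism}

For $\varphi\in\cV^*$ put
\[
\Phi_n(\varphi)=\sum_{\sigma}\bigl\langle\varphi,\ e_{\sigma_1}(z_1)\cdots e_{\sigma_n}(z_n)\vac\bigr\rangle\,u_\sigma\in U^{\otimes n}[z].
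\]
It depends only on the restriction of $\varphi$ to $W_n$, and it determines this restriction. We can now prove the main theorem.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] The map $\Phi_n$ induces an isomorphism $W_n^*\cong\cJ_n$. In particular the admissible spin Jack polynomials form a basis of the space of correlation functions.
\item[(ii)] We have $W=\cV\cap(\cA\otimes\cF^+)$, and $\cV$ is the increasing union of the subspaces $S^bW=\C[e_{\sigma,j}]\,\Omega_b$, $b\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $Y_n=(\cA_n\otimes\cF_n^+)^{\g[t]}$, so that $W_n\subset Y_n$. Invariance under the center of $\g$ gives $\cV\cap(\cA\otimes\cF^+)=\bigoplus_nY_n$. For $n=0$ we have $Y_0=W_0=\C\vac$. Let $n\ge1$.

To $\psi\in(\cF_n^+)^*$ we attach
\[
G_\psi=\sum_{a,\sigma}\bigl\langle\psi,\ \theta^{a_1}_{\sigma_1}(z_1)\cdots\theta^{a_n}_{\sigma_n}(z_n)\vac\bigr\rangle\,v_{a_1}\otimes\dots\otimes v_{a_n}\otimes u_\sigma .
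\]
This identifies $(\cF_n^+)^*$ with the totally antisymmetric part of $(V^{\otimes n}\otimes U^{\otimes n})[z]$. Under this identification, $\psi\mapsto\psi\circ X_m$ becomes $-X(m)$ for $m\ge0$. The weight spaces of $\cA_n\otimes\cF_n^+$ are finite-dimensional, so the dual of the invariants is the space of coinvariants of the dual. Hence
\[
Y_n^*\cong(C_n\otimes U^{\otimes n})^{\Sn}.
\]

By the definition of $e_\sigma(z)$, the correlation function of $\varphi\otimes\psi$ is $(\Pi\otimes1)(\varphi\otimes G_\psi)$, up to a sign depending only on $n$. In other words, the composite
\[
Y_n^*\longrightarrow W_n^*\xrightarrow{\ \Phi_n\ }U^{\otimes n}[z]
\]
is $\pm\Pi\otimes1$. By Theorem~\ref{thm:irr} it is injective with image $\cJ_n$. The first arrow is surjective, so it is bijective. This proves $W_n=Y_n$ and, together with Proposition~\ref{prop:basis}, assertion (i).

By Lemma~\ref{lem:shift}~(i) we now have $\cV\cap S^b(\cA\otimes\cF^+)=S^bW$. The rest of (ii) follows from Lemma~\ref{lem:shift}~(ii) and (iii).
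\end{proof}

\subsection{Bases and character}

\begin{cor}\label{cor:char}
For each $b\ge0$, the vectors
\[
e_{\sigma_1,\lambda_1-bR}\cdots e_{\sigma_n,\lambda_n-bR}\,\Omega_b,\qquad n\ge0,\quad(\lambda,\sigma)\text{ admissible of length }n,
\]
form a basis of $S^bW$. Consequently
\[
\tr_{\cV}\,q^{L_0}\prod_\sigma x_\sigma^{H_{\sigma,0}}
=\lim_{b\to\infty}\ \frac{q^{kNRb^2/2}}{(x_1\cdots x_N)^{kb}}\sum_{n\ge0}\ \sum_{(\lambda,\sigma)}q^{|\lambda|+n(r/2-bR)}\,x_{\sigma_1}\cdots x_{\sigma_n},
\]
where the limit is taken coefficientwise.
\end{cor}

\begin{proof}
The value of $\varphi$ on $e_{\sigma_1,\lambda_1}\cdots e_{\sigma_n,\lambda_n}\vac$ is the coefficient of $z^\lambda u_\sigma$ in $\Phi_n(\varphi)$. So Theorem~\ref{thm:main}~(i) and the triangularity in Proposition~\ref{prop:basis} give the basis for $b=0$. Applying $S^b$ gives it for every $b$.

The mode $e_{\sigma,j}$ raises the conformal weight by $j+r/2$ and raises $H_{\sigma,0}$ by one. By Lemma~\ref{lem:shift}~(iv), the expression under the limit is therefore the character of $S^bW$. The graded pieces of $\cV$ are finite-dimensional, so by Theorem~\ref{thm:main}~(ii) each of them lies in $S^bW$ for large $b$.
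\end{proof}

\end{document}
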